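\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\tA}{\tilde{\mathbf{A}}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent\textit{Proof} -- }
\newcommand{\bbox}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{A Maximum Point Proof of the Carleson Estimate\\
for Degenerate and Singular Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Carleson estimates of Avelin, Gianazza and Salsa
for parabolic equations of $p$--Laplace type in Lipschitz cylinders, both in
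the degenerate and in the singular super-critical range. We multiply the
solution by an explicit weight, and apply the interior Harnack inequality at a
maximum point of the product. No other estimate is used, and no Harnack chain
is built.

\medskip\noindent\textbf{AMS Subject Classification (2020):} Primary 35K65,
35K67, 35K92; Secondary 35B45

\medskip\noindent\textbf{Key Words:} Parabolic $p$--Laplacian, Carleson
estimate, intrinsic Harnack inequality, Lipschitz cylinders.
\end{abstract}

\section{Introduction}\label{S:1}

Let $E\subset\rr^N$ be open, let $T>0$, and write $E_T=E\times(0,T]$ and
$S_T=\partial E\times[0,T]$. This note concerns the size, near $S_T$, of
non-negative solutions to
\begin{equation}\label{eq}
u_t-\dvg\bA(x,t,u,Du)=0\qquad\text{in }E_T.
\end{equation}
The field $\bA$ is measurable, and for a.e.\ $(x,t)$ and all $(u,\xi)$ it
satisfies
\begin{equation}\label{str}
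\bA(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad
|\bA(x,t,u,\xi)|\le C_1|\xi|^{p-1},
\end{equation}
with $C_o,C_1>0$. The model case is $\bA=|\xi|^{p-2}\xi$, and the numbers
$p,N,C_o,C_1$ are called the \emph{data}. A weak solution is a function
$u\in C([0,T];L^2(E))\cap L^p(0,T;W^{1,p}(E))$ such that
\[
\iint\big(-u\vp_t+\bA(x,t,u,Du)\cdot D\vp\big)\,dxdt=0
\qquad\text{for all }\vp\in C_o^\infty(E\times(0,T)).
\]
Local solutions in an open cylinder are defined with the local versions of
these spaces. For the values of $p$ considered below, solutions have a
representative which is continuous in the interior (\cite{DB}), and we always
work with it. If $u$ is a solution and $k\in\rr$, then $w=k-u$ is a solution
for the field $-\bA(x,t,k-w,-\xi)$, which has the same data.

We write $x=(x',x_N)$, and denote by $\|\cdot\|$ the maximum norm, in any
dimension. For $y\in\rr^N$ and $z=(y,t)$, let
\[
K_r(y)=\{x:\ \|x-y\|<r\},\qquad Q_r(z)=K_r(y)\times(t-r,t+r).
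\]
Thus $Q_r(z)$ is an ordinary cube of $\rr^{N+1}$.

Throughout, $E$ is a Lipschitz domain with constant $L\ge1$. That is, near each
$x_o\in\partial E$ and in suitable coordinates, $E$ coincides with
$\{x_N>\Phi(x')\}$, where $\Phi(x_o')=0$ and $|D\Phi|\le L$. The statements
involve boxes whose height is a multiple of $L\rho$, with $\rho<r_o$, and it is
understood that $r_o$ is small enough for them to lie in the coordinate patch.
To be definite, we let the patch contain $K_{8\sqrt N Lr_o}(x_o)$. No constant
depends on $r_o$.

\smallskip
A Carleson estimate bounds a non-negative solution, near a piece of $S_T$ on
which it vanishes, by its value at one interior point. Such bounds originate in
\cite{Ca} for harmonic functions and in \cite{K} for caloric ones. Linear
equations in divergence form with measurable coefficients were treated in
\cite{CFMS} and \cite{S}. For \eqref{eq}--\eqref{str} the estimate is due to
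Avelin, Gianazza and Salsa (\cite{AGS}). When $p>2$, more general domains were
then considered in \cite{A} and \cite{AKN}.

The proof in \cite{AGS} has two stages. First, repeated use of the Harnack
inequality shows that $u$ grows at most like a negative power of the distance
to $\partial E$. For $p>2$ the waiting times depend on the unknown values of
$u$; they have to be summed, and the reference time is reached by a De~Giorgi
lemma with initial data. Second, the decay of the oscillation in nested
intrinsic cylinders turns one large value of $u$ into an unbounded sequence of
values. The proof in \cite{AKN} also has these two stages, with Harnack chains
built from the weak Harnack inequality. Even the very short argument of
\cite[Lemma~2.6]{DS} for linear equations needs a Harnack chain, followed by a
local maximum principle with a small exponent.

\smallskip
We replace both stages by one step. After flattening the boundary, we take a
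maximum point of
\[
\max\{h,\eps\dl\}^a\,u .
\]
Here $h$ is comparable to the distance from the boundary of a box and peaks at
the reference point, while $\dl$ is a cutoff for a neighbourhood of the set
where $u=0$. Suppose that $u$ is large at the maximum point. If $h\ge\eps\dl$
there, one Harnack step towards the reference point divides $u$ by at most a
constant and multiplies $h$ by a fixed factor; for large $a$, the product
increases. If $h<\eps\dl$, the weight cannot drop much on a cube that crosses
the boundary, so that $u$ almost attains its supremum $M$ over this cube. For
small $\eps$, this contradicts the Harnack inequality for $M-u$. No waiting
times are ever summed.

Several ingredients are borrowed. Maximizing the solution times a power of a
distance is a device of the linear theory: see \cite{KS}, and \cite{FSY,Saf}
for its use at the boundary. Flattening and odd reflection are used as in
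\cite{CFMS,S,AGS}. Applying the Harnack inequality to $M-u$ is the classical way
of reducing the oscillation (\cite{M}). The continuity argument in
Lemma~\ref{L:ref} is the one by which the backward Harnack inequality is derived
from the forward one (\cite{DGV2,DGV4}). What appears to be new is the weight
$\max\{h,\eps\dl\}$, used on a cylinder with a slanted top.

Section~\ref{S:2} proves the main result of \cite{AGS}, which is Theorem~2.1
there, and Section~\ref{S:3} proves its singular counterpart. We do not discuss
the results of \cite{AGS} on smooth cylinders, or on the porous medium
equation.

\section{The Degenerate Case $p>2$}\label{S:2}

\subsection{Main Results}

Fix $(x_o,t_o)\in S_T$ and $\rho\in(0,r_o)$. Let $x_\rho=(x_o',2L\rho)$,
$P_\rho=(x_\rho,t_o)$, and
\begin{align*}
B_\rho&=E\cap\{\|x'-x_o'\|<\tfrac14\rho,\ |x_N|<2L\rho\},\\
\Delta_\rho&=\partial E\cap\{\|x'-x_o'\|<2\rho,\ |x_N|<8L\rho\}.
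\end{align*}
Assuming $u(P_\rho)>0$, put $\theta=[c/u(P_\rho)]^{p-2}$. Here $c$ is the
constant of the Harnack inequality recalled below; any other positive constant
determined by the data would serve equally well.

\begin{theorem}\label{T:main}
\emph{(Carleson Estimate, $p>2$)} Let $u\ge0$ be a weak solution to
\eqref{eq}--\eqref{str} in $E_T$. Suppose that
$(t_o-\theta(4\rho)^p,t_o+\theta(4\rho)^p]\subset(0,T]$, and that $u$ vanishes
continuously on $\Delta_\rho\times\{|t-t_o|<\theta(4\rho)^p\}$. Then
\[
u\le\tilde\gm\,u(P_\rho)\qquad\text{in}\quad
\Psi^-_\rho=B_\rho\times\Big(t_o-\frac{\alpha+\beta}2\theta\rho^p,\
t_o-\beta\theta\rho^p\Big],
\]
where $\alpha>\beta>0$ and $\tilde\gm$ depend only on the data and $L$.
\end{theorem}

\begin{corollary}\label{C:decay}
In the same situation, there are $C>0$ and $\mu\in(0,1)$, depending only on the
data and $L$, such that
\[
u(x,t)\le C\Big(\frac{\dist(x,\partial E)}\rho\Big)^\mu u(P_\rho)
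\qquad\text{for all }(x,t)\in\Psi^-_\rho .
\]
\end{corollary}

\subsection{The Interior Harnack Inequality}

The only estimate we quote in this section is the forward Harnack inequality of
DiBenedetto, Gianazza and Vespri (\cite{DGV1}; see also
\cite[Chapter~5]{DGV4}).

\begin{theorem}\label{T:H}
Let $p>2$. There are $c>0$ and $\gm>1$, depending only on the data, with the
following property. Let $w\ge0$ be a continuous local solution in an open
cylinder $\mathcal O$, let $k=w(y,s)>0$, and let $\lambda=(c/k)^{p-2}r^p$. If
$K_{4r}(y)\times[s-4^p\lambda,s+4^p\lambda]\subset\mathcal O$, then
\[
w(x,s+\lambda)\ge k/\gm\qquad\text{whenever }\|x-y\|\le r .
\]
\end{theorem}
We only use it when
\begin{equation}\label{small}
4r\le\min\{1,k/c\}.
\end{equation}
In this case $4^p\lambda\le(4r)^2\le4r$. Hence the waiting time satisfies
$\lambda\le r^2$, and it suffices to check that $Q_{5r}(y,s)\subset\mathcal O$.

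\subsection{Proofs of Theorem~\ref{T:main} and Corollary~\ref{C:decay}}

\subsubsection{\textit{Flattening the Boundary}}\label{S:flat}

Take $(x_o,t_o)=(0,0)$, and define
\[
\Phi^*=\Phi+(|\Phi|-3L\rho)_+,\qquad
X(y)=\big(\rho y',\ \Phi^*(\rho y')+2L\rho\,y_N\big).
\]
The correction in $\Phi^*$ only matters for large $N$, when the graph of $\Phi$
may leave the box where $u$ is known to vanish. Let $y_o=(0,\dots,0,1)$ and
\[
\Omega=\{\|y'\|<1,\ 0<y_N<3\},\qquad
G=\{\|y\|<\tfrac12,\ |\Phi(\rho y')|<3L\rho\}.
\]
Then $X(y_o)=x_\rho$. Since $\Phi^*\ge\Phi$, with equality exactly where
$|\Phi|\le3L\rho$,
\begin{equation}\label{incl}
X(\Omega)\subset E,\qquad X(\overline\Omega)\subset E\cup\Delta_\rho,\qquad
X(G\cap\{y_N=0\})\subset\Delta_\rho .
\end{equation}
The function
\[
h(y)=\min\{1-\|y'\|,\ y_N,\ \tfrac12(3-y_N)\}\le1
\]
has the following properties, where $\sigma=1/(4\sqrt N)$.
\begin{description}
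\item[(a)] $K_{h(y)}(y)\subset\Omega$ for $y\in\Omega$, and $h(y)=y_N$ for
$y\in G$.
\item[(b)] If $y_1$ lies on the segment from $y$ to $y_o$, then
$h(y_1)\ge h(y)+\frac12\|y_1-y\|$.
\item[(c)] If $X(y)\in B_\rho$, then $y\in\Omega$, and either $h(y)\ge\frac14$,
or both $K_\sigma(y)$ and $K_\sigma(y',0)$ lie in $G$.
\end{description}
Property (a) is immediate. Property (b) holds because $h$ is concave and
$h(y_o)-h(y)\ge\frac12\|y_o-y\|$. In (c) we have $\|y'\|<\frac14$, and
$\Phi^*=\max\{\Phi,-3L\rho\}$ at $\rho y'$, so that $0<y_N<\frac52$. If
$y_N\ge\frac14$, then $h(y)\ge\frac14$. Otherwise
$|\Phi(\rho y')|<\frac52L\rho$, and the Lipschitz bound gives the two
inclusions.

\subsubsection{\textit{Intrinsic Rescaling and Reflection}}\label{S:refl}

With $\kappa=u(P_\rho)$ and $J=(-1,1)$, set
\begin{equation}\label{v}
v(y,t)=\kappa^{-1}u(X(y),\theta\rho^pt),\qquad
(y,t)\in\overline\Omega\times J .
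\end{equation}
By \eqref{incl}, $v$ is continuous, and it vanishes on
$(G\cap\{y_N=0\})\times J$. The matrix $F=\rho^{-1}DX$ has constant determinant
$2L$, and $F$, $F^{-1}$ are bounded in terms of $L$. Changing variables in the
weak formulation shows that $v$ is a solution in $\Omega\times J$ for the field
\[
\tA(y,t,v,\xi)=\frac{\theta\rho^{p-1}}{\kappa}\,F^{-1}
\bA\Big(X(y),\theta\rho^pt,\kappa v,\frac\kappa\rho F^{-T}\xi\Big).
\]
As $\theta\kappa^{p-2}=c^{p-2}$, this field satisfies \eqref{str} with constants
depending only on the data and $L$.

Let $Ry=(y',-y_N)$. For $y\in G$ with $y_N<0$, put
\[
v(y,t)=-v(Ry,t)\le0,\qquad \tA(y,t,v,\xi)=-R\tA(Ry,t,-v,-R\xi).
\]
The structure constants do not change, and \emph{$v$ is a continuous local
solution in $G\times J$}. Indeed, $Dv\in L^p$ across $\{y_N=0\}$, because $v$
vanishes there. Given $\vp\in C_o^\infty(G\times J)$, let
$\psi(y,t)=\vp(y,t)-\vp(Ry,t)$ and $G^+=G\cap\{y_N>0\}$. Then
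\[
\iint_{G\times J}(-v\vp_t+\tA\cdot D\vp)\,dydt
=\iint_{G^+\times J}(-v\psi_t+\tA\cdot D\psi)\,dydt .
\]
Take a smooth $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
Since $\psi=O(y_N)$, the admissible test functions $\chi(jy_N)\psi$ converge
boundedly to $\psi$ in $G^+\times J$, together with their first derivatives.
Hence the right-hand side is zero.

\subsubsection{\textit{Two Harnack-based Upper Bounds}}

From now on, $c_*$ and $\gm$ are the constants of Theorem~\ref{T:H} for $\tA$.
We enlarge $\gm$ so that $\gm\ge\max\{2,c_*\}$. Then \eqref{small} holds
whenever $k\ge2\gm$ and $r\le\frac14$. Put
\[
\theta_*=(c_*/2\gm)^{p-2}\le1,\qquad \tau=12^{-p}\theta_* .
\]

\begin{lemma}\label{L:ref}
If $\|y-y_o\|\le\frac1{12}$ and $-4\tau\le t\le-\tau$, then $v(y,t)<2\gm$.
\end{lemma}
\pf These points belong to the connected set
\[
\Pi=\{(y,t):\ \theta_*\|y-y_o\|^p\le-t\le6^{-p}\theta_*\},
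\]
at whose vertex $v(y_o,0)=1$. So it is enough to show that $v\ne2\gm$ in $\Pi$.
Suppose $v(y,t)=2\gm$ with $(y,t)\in\Pi$, and write $-t=\theta_*r^p$. Then
$r>0$ and $\|y-y_o\|\le r\le\frac16$, whence
$Q_{5r}(y,t)\subset\Omega\times J$. Theorem~\ref{T:H} gives $v(y_o,0)\ge2$,
which is false.\bbox

\begin{lemma}\label{L:bdry}
Let $z=(y,t)$ with $|y_N|\le r$, and let $0<4r\le\min\{1,M/c_*\}$. If
$Q_{6r}(z)\subset G\times J$ and $v\le M$ in $Q_{6r}(z)$, then
$v(z)\le(1-\gm^{-1})M$.
\end{lemma}
\pf Let $\lambda=(c_*/M)^{p-2}r^p\le r$ and $z_o=(y',0,t-\lambda)$. The solution
$M-v$ is non-negative in $Q_{5r}(z_o)\subset Q_{6r}(z)$, and equals $M$ at
$z_o$. By Theorem~\ref{T:H}, $M-v(z)\ge M/\gm$.\bbox

\subsubsection{\textit{End of the Proof of Theorem~\ref{T:main}}}\label{S:max}

Let $a=4\gm/\tau$ and $\eps=1/(7a\gm)$. By Bernoulli's inequality,
\begin{equation}\label{ae}
(1+\tau/4)^a>\gm,\qquad (1-6\eps)^a>1-\gm^{-1}.
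\end{equation}
Consider the open cylinder $U$ and the compact set $\mathcal D$ given by
\[
U=G\times(-4\tau,-2\tau),\qquad
\mathcal D=\{(y,t):\ y\in\overline\Omega,\ -4\tau\le t\le-2\tau+\tau h(y)\}.
\]
Note that $U\cap\{y_N\ge0\}\subset\mathcal D$. For $z=(y,t)$, let $\dl(z)$ be
the distance in the maximum norm from $z$ to $\rr^{N+1}\setminus U$, and let
\[
W(z)=\max\{h(y),\eps\dl(z)\}\le1 .
\]
We claim that
\begin{equation}\label{claim}
W^av\le2\gm\qquad\text{in }\mathcal D .
\end{equation}
Suppose not, and let $z=(y,t)$ be a maximum point of $W^av$ in $\mathcal D$.
Then $m=v(z)>2\gm$ and $W(z)>0$.

\medskip\noindent\emph{First case: $h(y)\ge\eps\dl(z)$.} Let
$r=\frac12\tau h(y)$. By Lemma~\ref{L:ref}, $\|y-y_o\|>\frac1{12}>r$. Let $y_1$
be the point of the segment from $y$ to $y_o$ with $\|y_1-y\|=r$. By (a),
$Q_{5r}(z)\subset\Omega\times J$. Therefore Theorem~\ref{T:H} and (b) give a
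point $z_1=(y_1,t+\lambda)$, with $0<\lambda\le r^2$, such that
\[
v(z_1)\ge m/\gm,\qquad h(y_1)\ge h(y)+r/2=(1+\tau/4)\,W(z).
\]
Since $\lambda\le\tau r/2\le\tau(h(y_1)-h(y))$, the point $z_1$ is still in
$\mathcal D$. By \eqref{ae}, $W(z_1)^av(z_1)>W(z)^am$, a contradiction.

\medskip\noindent\emph{Second case: $h(y)<\eps\dl(z)$.} Let $r=\eps\dl(z)=W(z)$.
Then $z\in U$, so that $0\le y_N=h(y)<r$ by (a). The cube $Q_{6r}(z)$ lies in
$U$, and on it $W\ge\eps\dl\ge(1-6\eps)W(z)$. Hence
\[
v\le M:=(1-6\eps)^{-a}m\qquad\text{in }Q_{6r}(z);
\]
this follows from the maximality of $z$ where $y_N\ge0$, and from $v\le0$
elsewhere. Lemma~\ref{L:bdry} and \eqref{ae} give $m\le(1-\gm^{-1})M<m$, again a
contradiction.

\medskip
Thus \eqref{claim} holds. Let $d=\min\{\sigma,\tau/2\}$. If $X(y)\in B_\rho$ and
$-3\tau<t\le-\frac52\tau$, then (c) shows that $(y,t)\in\mathcal D$ and
$W(y,t)\ge\eps d$. This proves the theorem, with $\alpha=\frac72\tau$,
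$\beta=\frac52\tau$ and $\tilde\gm=2\gm(\eps d)^{-a}$.\bbox

\subsubsection{\textit{Proof of Corollary~\ref{C:decay}}}\label{S:decay}

Let $X(y)\in B_\rho$ and $-3\tau<t\le-\frac52\tau$. By (a), and since
$\rho^{-1}X$ is bi-Lipschitz,
\begin{equation}\label{hd}
\rho\,h(y)\le C\dist(X(y),\partial E).
\end{equation}
So it suffices to show that $v(y,t)\le Ch(y)^\mu$, and by Theorem~\ref{T:main}
we may assume $h(y)<d/2$. Then (a) and (c) give $h(y)=y_N$ and $\dl(z_o)\ge d$,
where $z_o=(y',0,t)$. By \eqref{claim}, $v\le2^a\tilde\gm$ in $Q_{d/2}(z_o)$.
With $r_j=7^{-j}d/2$, it follows by induction that
\[
v\le M_j:=(1-\gm^{-1})^j\,2^a\tilde\gm\qquad\text{in }Q_{r_j}(z_o).
\]
Indeed, $M_j\ge2^{-j}c_*\ge4c_*r_{j+1}$, so Lemma~\ref{L:bdry} applies at each
point of $Q_{r_{j+1}}(z_o)$ with $r=r_{j+1}$ and $M=M_j$. Choosing $j$ such that
$r_{j+1}\le y_N<r_j$ gives the result, with $7^{-\mu}=1-\gm^{-1}$.\bbox

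\section{The Singular Super-critical Case $\frac{2N}{N+1}<p<2$}\label{S:3}

\subsection{A Weak Carleson Estimate}

We keep the notation $x_\rho$, $B_\rho$, $\Delta_\rho$, and write
$I(\rho,k)=(t_o-k\rho^p,t_o+k\rho^p)$.

\begin{theorem}\label{T:sing}
\emph{(Carleson Estimate, $\frac{2N}{N+1}<p<2$)} Let $u$ be a weak solution to
\eqref{eq}--\eqref{str} with $0<u\le M$ in $E_T$. Suppose that
$I(9\rho,M^{2-p})\subset(0,T]$, and that $u$ vanishes continuously on
$\Delta_\rho\times I(9\rho,M^{2-p})$. Let $\eta\in(0,M]$ be any number such that
\begin{equation}\label{eta}
u\le\eta\quad\text{in}\quad
\big(E\cap\{\|x'-x_o'\|<2\rho,\ |x_N|<4L\rho\}\big)\times I(9\rho,\eta^{2-p}).
\end{equation}
Then, for all $(x,t)\in B_\rho\times I(\rho,\eta^{2-p})$,
\[
u(x,t)\le C\Big(\frac{\dist(x,\partial E)}\rho\Big)^\mu
\sup_{s\in I(\rho,2\eta^{2-p})}u(x_\rho,s),
\]
where $C>0$ and $\mu\in(0,1)$ depend only on the data and $L$.
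\end{theorem}
Theorem~3.1 of \cite{AGS} is the case where $\eta$ is the first number that
equals the maximum of $u$ over the set in \eqref{eta}. The corollary that
follows it there is the case $\eta=M$.

In this range the Harnack inequality holds with no waiting time. We need the
following part of it (\cite{DGV3}; see also \cite[Chapter~6]{DGV4}).

\begin{theorem}\label{T:Hs}
Let $\frac{2N}{N+1}<p<2$. There is $\gm\ge2$, depending only on the data, with
the following property. Let $w$ be a continuous local solution in an open
cylinder $\mathcal O$, with $0\le w\le\Lambda$. If
$K_{8r}(y)\times\{|t-s|\le\Lambda^{2-p}(8r)^p\}\subset\mathcal O$, then
\[
w(x,s)\ge w(y,s)/\gm\qquad\text{whenever }\|x-y\|\le r .
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{T:sing}}

Define $v$ by \eqref{v}, now with $\kappa=\eta$, $\theta=\eta^{2-p}$ and
$J=\{|t|<9^p\Lambda^{2-p}\}$, where $\Lambda=M/\eta\ge1$. As
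$\theta\kappa^{p-2}=1$, \S~\ref{S:flat} and \S~\ref{S:refl} apply unchanged. Let
$\gm$ be the constant of Theorem~\ref{T:Hs} for $\tA$, and set
\[
U=G\times(-2,2),\qquad \mathcal D=\overline\Omega\times[-2,2],\qquad
S=\max_{|t|\le2}v(y_o,t)>0 .
\]
We have $0\le v\le\Lambda$ in $\Omega\times J$, and $|v|\le1$ in $U$ by
\eqref{eta}. The substitute for Lemma~\ref{L:bdry} is the following.

\begin{lemma}\label{L:bs}
Let $z=(y,t)$ with $|y_N|\le r$, and let $0<k\le2$. If $Q_{25r}(z)\subset U$ and
$v\le k$ in $Q_{25r}(z)$, then $v(z)\le(1-\gm^{-1})k$.
\end{lemma}
\pf In $Q_{25r}(z)$ we have $0\le k-v\le3$. Moreover $8r\le1$, so that
$3^{2-p}(8r)^p\le24r$. Apply Theorem~\ref{T:Hs} to $k-v$ at $(y',0,t)$.\bbox

Let $a=18\gm$ and $\eps=1/(26a\gm)$, so that
\[
(19/18)^a>\gm,\qquad(1-25\eps)^a>1-\gm^{-1}\ge\tfrac12 .
\]
Define $\dl$ and $W$ as in \S~\ref{S:max}, with the present $U$ and $\eps$. We
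claim that
\begin{equation}\label{claims}
W^av\le\gm S\qquad\text{in }\mathcal D .
\end{equation}
If not, at a maximum point $z=(y,t)$ we have $m=v(z)>\gm S$ and $W(z)>0$.

\medskip\noindent\emph{First case: $h(y)\ge\eps\dl(z)$.} Let $r=h(y)/9$.
Theorem~\ref{T:Hs} applies at $z$, by (a) and because
$2+\Lambda^{2-p}<9^p\Lambda^{2-p}$. It gives $v(x,t)\ge m/\gm>S$ for
$\|x-y\|\le r$. In particular $\|y-y_o\|>r$. Let $y_1$ be the point of the
segment from $y$ to $y_o$ with $\|y_1-y\|=r$. By (b),
$h(y_1)\ge\frac{19}{18}W(z)$, so $W^av$ is larger at $(y_1,t)$ than at $z$, a
contradiction.

\medskip\noindent\emph{Second case: $h(y)<\eps\dl(z)$.} Let $r=\eps\dl(z)$. Then
$0\le y_N<r$ and $Q_{25r}(z)\subset U$. On this cube $W\ge(1-25\eps)W(z)$, and
hence $v\le k:=(1-25\eps)^{-a}m\le2$. Lemma~\ref{L:bs} gives
$m\le(1-\gm^{-1})k<m$, a contradiction.

\medskip
Thus \eqref{claims} holds. Now let $X(y)\in B_\rho$ and $|t|<1$. By \eqref{hd},
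it suffices to show that $v(y,t)\le Ch(y)^\mu S$. If $h(y)\ge\sigma/2$, this is
contained in \eqref{claims}. Otherwise (a) and (c) give $h(y)=y_N$ and
$\dl(z_o)\ge\sigma$, where $z_o=(y',0,t)$. Therefore
\[
v\le k_o:=\min\{1,\ \gm(\eps\sigma/2)^{-a}S\}\qquad\text{in }Q_{\sigma/2}(z_o).
\]
With $r_j=26^{-j}\sigma/2$, Lemma~\ref{L:bs} and induction give
$v\le(1-\gm^{-1})^jk_o$ in $Q_{r_j}(z_o)$. Choosing $j$ such that
$r_{j+1}\le y_N<r_j$ completes the proof, with $26^{-\mu}=1-\gm^{-1}$.\bbox

\end{document}
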